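\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\D{\mathbb D}
\def\g{\mathfrak g}\def\m{\mathfrak m}\def\s{\mathfrak s}\def\q{\mathfrak q}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}

\title{Reductions of $N$-wave interactions related to simple Lie algebras:\\
completeness of the reduction group and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the pointwise reductions of the $N$-wave equations for every simple Lie algebra, without assuming that they come from a group. An invariant analytic constraint through the vacuum either confines the Lax pair to a proper subalgebra or is given by a unique cyclic or dihedral reduction group. Every reduced system consists of decoupled systems of the second kind and of linear equations. Each system of the second kind determines its Lie algebra and its group. Conversely, an irreducible system of $N$-wave type with arbitrary couplings is on this list as soon as it has a Lax pair with non-zero reflection. We count the $\Z_2$-reductions in all ranks and show that conjugacy classes of the Weyl group do not classify them.
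\end{abstract}

\section{Introduction}

The $N$-wave equations \cite{ZM,Ka}
\begin{equation}\label{nw}
i[J,Q_t]-i[I,Q_x]+[[I,Q],[J,Q]]=0
\end{equation}
express the commutativity of $L=i\partial_x+[J,Q]-\lambda J$ and $M=i\partial_t+[I,Q]-\lambda I$, and can be integrated by the inverse scattering method \cite{ZM,Ka,Ge}. The elements $J,I$ lie in a Cartan subalgebra of a complex simple Lie algebra $\g$. We take them linearly independent, since otherwise \eqref{nw} is linear. We also assume that every root vanishing on $J$ vanishes on $I$, which a real linear change of $x,t$ always achieves. The element $J$ need not be real or regular. With $u=-i[J,Q]$, $z=i\lambda$, $\m=[J,\g]$ and $A=\ad_I\ad_J^{-1}$, the system and its Lax representation become
\begin{equation}\label{sys}
u_t=Au_x+[u,Au],\quad u\in\m;\qquad [\partial_x+u+zJ,\ \partial_t+Au+zI]=0 .
\end{equation}

By a \emph{reduction} we mean a connected real-analytic submanifold $\mathcal N\subset\m$ that has the vacuum $u=0$ in its closure and to which the evolution is tangent:
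\begin{equation}\label{tan}
A\,T_u\mathcal N\subset T_u\mathcal N,\qquad [u,Au]\in T_u\mathcal N\qquad(u\in\mathcal N).
\end{equation}

The standard source of reductions is Mikhailov's reduction group \cite{Mi}, developed further in \cite{LM}. Gerdjikov, Grahovski and Kostov \cite{GGK} named the classification of all reductions as an open problem. They listed $\Z_2$-reductions of \eqref{nw} for the algebras of ranks two and three, arranged by conjugacy classes of the Weyl group. Solitons and $\Z_2\times\Z_2$-reductions were studied in \cite{GGIK,GKV}, and systems attached to symmetric spaces in \cite{Te}. All these works start from a chosen group or involution. To our knowledge it has remained open whether other reductions exist, and when two reduced systems coincide.

We answer both questions in all ranks. The results are as follows.
\begin{itemize}
\item Unless the reduced Lax pair lies in a proper subalgebra, $\mathcal N$ is open in the fixed space $\m^G$ of a unique cyclic or dihedral reduction group $G$ (Theorem~\ref{complete}).
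\item The equations on $\m^G$ determine the Lie algebra, the group $G$ and, up to a common factor, $J$ and $I$ (Theorem~\ref{rigid}).
\item Every reduction is built from such systems and linear equations. The irreducible ones are classified together with their embeddings (Theorem~\ref{structure}).
\item These systems are exactly the irreducible systems of $N$-wave type that have a Lax pair with non-zero reflection, whatever its matrix size, differential order or dependence on $\lambda$ (Theorem~\ref{lax}).
\end{itemize}

Section~2 sets up the algebra and proves the proposition on which everything rests. Section~3 contains the classification. Section~4 determines which groups occur, and Section~5 counts the $\Z_2$-reductions and compares the result with \cite{GGK}. Section~6 treats arbitrary Lax pairs.

\section{Preliminaries and general approach}

\subsection{Systems of $N$-wave type}

Let $V$ be a finite-dimensional real vector space, and consider
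\begin{equation}\label{gen}
u_t=Au_x+F(u),\qquad u\in V,
\end{equation}
where $A$ is diagonalizable over $\C$ and $F$ is homogeneous quadratic. Complex systems are regarded as real ones. Write $V^\C=\bigoplus V_v$ for the eigenspace decomposition of $A$, with projections $P_v$, and call the eigenvalues $v$ velocities. Put $F(u,u')=F(u+u')-F(u)-F(u')$ and extend this bilinearly to $V^\C$. The system is \emph{of $N$-wave type} if every coupling involves three different velocities:
\begin{equation}\label{type}
F(V_v,V_v)=0,\qquad P_vF(V_v,V_w)=0 .
\end{equation}
From now on ``system'' has this meaning.

A \emph{morphism} is a real-linear map intertwining $A$ and $F$. An $A$-invariant subspace $R$ is a \emph{subsystem} if $F(R,R)\subset R$, and an \emph{ideal} if $F(V,R)\subset R$. The latter says that $u$ modulo $R$ obeys a closed system. We call $V$ \emph{irreducible} if $F\ne0$ and the only ideals are $0$ and $V$. In that case
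\begin{equation}\label{perf}
V_y=\operatorname{span}\{P_yF(V_v,V_w):\ v,w,y\text{ distinct}\},
\end{equation}
because the right-hand sides add up to the complexification of a non-zero ideal.

\subsection{Graded Lie algebras}

A \emph{graded algebra} is a finite-dimensional complex Lie algebra with a grading $\g=\bigoplus_{\mu\in\C^2}\g_\mu$. The projections are denoted by $\pi_\mu$, and the $\mu$ with $\g_\mu\ne0$ are the weights. Lines in $\C^2$ are always complex lines through $0$. Put
\[
\ell_v=\C\,(1,v),\qquad \m=\m(\g)=\bigoplus_{\mu\neq0}\g_\mu,\qquad \m_v=\bigoplus_{0\ne\mu\in\ell_v}\g_\mu .
\]
If every weight lies on some $\ell_v$, set $A=v$ on $\m_v$ and $F(u)=[u,Au]$. This makes $\m$ a system.

Such an algebra is called \emph{planar} if it is simple and its weights span $\C^2$. Derivations of a simple algebra are inner. Planar algebras are therefore exactly the triples $(\g,J,I)$ of Section~1, graded by the eigenvalues of $(\ad_J,\ad_I)$.

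A \emph{representation} of a system $V$ in a graded algebra $\g$ is a real-linear map $\phi:V\to\g$ whose complex-linear extension satisfies
\begin{equation}\label{rep}
\phi V_v\subset\m_v,\qquad \phi F(\xi,\eta)=(w-v)[\phi\xi,\phi\eta]\qquad(\xi\in V_v,\ \eta\in V_w).
\end{equation}
When $\m$ is a system, this is the same as a morphism $V\to\m$. Put $E_\mu=\pi_\mu\phi(V^\C)$ and $E=\bigoplus E_\mu$. The graded subalgebra $\q$ generated by $E$ is the \emph{envelope} of $\phi$. We call $\phi$ \emph{full} if $\q=\g$.

For planar $\g$, the complex subalgebra generated by $J$, $I$ and $\phi V$ is $\q+\C J+\C I$, and $\q$ is an ideal in it. So $\phi$ is full exactly when the Lax pair restricted to $\phi V$ lies in no proper complex subalgebra.

\begin{lemma}\label{env}
Every weight of $\q$ lies on some $\ell_v$. If $\mu,\nu$ are linearly independent, then $[\q_\mu,\q_\nu]\subset E_{\mu+\nu}$.
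\end{lemma}

\begin{proof}
Let $0\ne\mu\in\ell_v$ and $0\ne\nu\in\ell_w$ with $v\ne w$. A vector splits in only one way along two distinct lines, so
\begin{equation}\label{split}
\pi_{\mu+\nu}\phi F(\xi,\eta)=(w-v)[\pi_\mu\phi\xi,\pi_\nu\phi\eta]\qquad(\xi\in V_v,\ \eta\in V_w).
\end{equation}
Hence $[E_\mu,E_\nu]\subset E_{\mu+\nu}$. For a line $\ell$ put $E_\ell=\bigoplus_{\mu\in\ell}E_\mu$ and $E'_\ell=\bigoplus_{\mu\notin\ell}E_\mu$, and let $\q^\ell$ be the subalgebra generated by $E_\ell$. Then $[E_\ell,E'_\ell]\subset E'_\ell$, and therefore $[\q^\ell,E'_\ell]\subset E'_\ell$.

Let $x\in\q^\ell$ have weight $\mu$, and let $k\ne\ell$ be another line. If $\mu=0$, then $\ad_x$ preserves $E_k$ and hence $\q^k$. If $\mu\ne0$, then $[x,E_k]$ lies in $E$ and has weights off $k$. So $\ad E_k$ maps $\C x+E'_k$ into $E'_k$. The same then holds for $\ad\q^k$, which gives $[x,\q^k]\subset E$. Thus $\sum_\ell\q^\ell$ is a subalgebra and equals $\q$. Both claims follow.
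\end{proof}

\begin{lemma}\label{span}
If $\s$ is planar and $\mu\ne0$, then $\s_\mu$ is spanned by the $[\s_\alpha,\s_\beta]$ with $\alpha+\beta=\mu$ and $\alpha,\beta$ linearly independent. Moreover, $\m$ generates $\s$.
\end{lemma}

\begin{proof}
Let $\mathfrak l$ and $\mathfrak n\neq0$ be the sums of the weight spaces on and off the line $\C\mu$. Since $[\mathfrak l,\mathfrak n]\subset\mathfrak n$, the space $\mathfrak n+[\mathfrak n,\mathfrak n]$ is an ideal, so it equals $\s$. Two vectors off $\C\mu$ with sum $\mu$ are independent.
\end{proof}

\subsection{The reduction group}

Let $\Gamma$ be the group of maps $\gamma(z)=cz$ and $\gamma(z)=c\bar z$ with $c\in\C^*$. It acts on $\C^2$ coordinatewise. A \emph{similarity of type $\gamma$} between planar algebras is an isomorphism $\theta:\s\to\s'$ that is linear or antilinear as $\gamma$ is, and satisfies $\theta\s_\mu=\s'_{\gamma\mu}$. The last condition means $\theta J=c^{-1}J'$ and $\theta I=c^{-1}I'$. A similarity restricts to an isomorphism of systems $\m\to\m'$.

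A \emph{reduction group} is a group $G$ of similarities of $\s$ in which different elements have different types. These types permute the finite set of weights. So $G$ is finite, and it is either $\Z_m$ or the dihedral group $\D_m$ of order $2m$, whose reflections are the antilinear elements. For $u$ in the fixed subsystem $\m^G$ we have
\[
\theta(u+zJ)=u+c^{-1}zJ\qquad\text{or}\qquad\theta(u+zJ)=u+c^{-1}\bar zJ ,
\]
and likewise for $Au+zI$. This is Mikhailov's condition \cite{Mi} for a group acting faithfully on the spectral parameter. Automorphisms that fix the spectral parameter only replace $\s$ by a subalgebra. They are covered by Section~3.3.

\begin{lemma}\label{fix}
The inclusion $\m^G\subset\s$ has $E=\m$ and is thus full. Also $\dim_\R\m^G=2\dim_\C\m/|G|$.
\end{lemma}

\begin{proof}
Let $\Sigma=\sum_{\theta\in G}\theta$ and $x\in\s_\mu$ with $\mu\ne0$. The stabilizer of $\mu$ in $G$ is either trivial or $\{1,\sigma\}$ with $\sigma$ antilinear. In the first case $\pi_\mu\Sigma x=x$. In the second, $\pi_\mu\Sigma x-i\pi_\mu\Sigma(ix)=2x$. So $E_\mu=\s_\mu$.

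Every $\theta\ne1$ in $G$ has real trace zero on $\m$, since it either moves every weight space or is antilinear. Averaging the trace gives the dimension.
\end{proof}

\subsection{The basic proposition}

Two representations $\phi,\phi'$ of $V$ in planar algebras are \emph{similar} if $\phi'=\theta\phi$ for a similarity $\theta$. The next statement is an analogue of the density theorem for simple modules. Its proof applies Goursat's lemma to many rescalings of one Lax pair at once.

\begin{proposition}\label{dens}
Let $\phi_j:V\to\s_j$, $j=1,\dots,n$, be pairwise non-similar full representations in planar algebras. Let $G_j$ consist of all similarities of $\s_j$ that fix $\phi_jV$ pointwise. Then each $G_j$ is a reduction group, and
\[
(\phi_1,\dots,\phi_n)V=\bigoplus_j\m(\s_j)^{G_j}.
\]
\end{proposition}

\begin{proof}
An element of $G_j$ of identity type is linear and commutes with the $\pi_\mu$. It therefore fixes $E$, and is trivial by fullness. So $G_j$ is a reduction group. Let $\tilde V$ be the right-hand side. We replace $V$ by its image in $\tilde V$, so that the $\phi_j$ become the projections.

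For $\gamma\in\Gamma$ let $\s_j^\gamma$ be a copy of $\s_j$ with the grading $(\s_j^\gamma)_\mu=(\s_j)_{\gamma\mu}$, and with the opposite complex structure if $\gamma$ is antilinear. The identity map $\s_j^\gamma\to\s_j$ is a similarity. Let $C$ be the finite set of maps $az$ and $a\bar z$, where $a$ is the first coordinate of a non-zero weight of some $\s_j$. Consider the representation
\[
\delta:\tilde V\to\bigoplus_j\bigoplus_{\gamma\in C}\s_j^\gamma
\]
whose $(j,\gamma)$ component is $\phi_j$.

Fix $\mu=(1,v)$. We claim that $\pi_\mu\delta$ is injective on $\tilde V_v$. Let $\xi\in\tilde V_v$ have real and imaginary parts $u,u'\in\tilde V$. The components of $\pi_\mu\delta\xi$, read in $\s_j$, are
\[
\pi_{(a,av)}(\phi_ju+i\phi_ju')\qquad\text{and}\qquad\pi_{(a,a\bar v)}(\phi_ju-i\phi_ju').
\]
These are all the weight components of $\phi_ju+i\phi_ju'\in\m_v$ and of $\phi_ju-i\phi_ju'\in\m_{\bar v}$. If they vanish, then $u=u'=0$.

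Let $\q$ be the envelope of $\delta|_V$. It projects onto every summand $\s_j^\gamma$, so its radical is zero. Each projection is an isomorphism on one simple ideal of $\q$ and kills the others. Hence $\q$ projects isomorphically onto a sum of some of the summands. It is cut out by equations
\[
x_{k,\gamma'}=\theta\,x_{j,\gamma},
\]
where the maps $\theta:\s_j^\gamma\to\s_k^{\gamma'}$ are isomorphisms. They preserve the gradings because $\q$ is graded.

Read as a map $\s_j\to\s_k$, each such $\theta$ is a similarity. Since $\delta V\subset\q$, it satisfies $\theta\phi_j=\phi_k$ on $V$. So $j=k$ and $\theta\in G_j$. Consequently all of $\delta\tilde V$ satisfies the equations, that is, $\delta\tilde V\subset\q$.

Since $\q$ is a direct sum of planar algebras, Lemmas~\ref{env} and~\ref{span} give $\q_\mu=\pi_\mu\delta V_v$. Thus $\pi_\mu\delta\tilde V_v\subset\pi_\mu\delta V_v$. Injectivity yields $\tilde V_v=V_v$ for every $v$.
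\end{proof}

\section{Inequivalent reductions}

\subsection{Completeness of the reduction group}

\begin{lemma}\label{lin}
The real linear span $V$ of a reduction $\mathcal N$ is a subsystem of $\m$. For every $p\in\mathcal N$ and all $v,w,y$ we have $P_yF(V_v,V_w)\subset(T_p\mathcal N)^\C$.
\end{lemma}

\begin{proof}
The affine hull of $\mathcal N$ contains $0$. By analyticity, $V$ is therefore spanned by the differences $u-p$ with $u\in\mathcal N$ near $p$. Let $\mathcal N^\C\subset\m\otimes_\R\C$ be the complexified germ at $p$. It still satisfies \eqref{tan}.

Write $\mathcal N^\C$ as the graph of a map $f$ from its tangent space to an $A$-invariant complement. The first condition in \eqref{tan} says $f'A=Af'$. So $P_vf$ depends only on the $v$-component of its argument, and $\mathcal N^\C=\prod_v\mathcal N_v$. Hence $V$ is $A$-invariant, and $V_v$ is spanned by the $u_v-p_v$ with $u_v\in\mathcal N_v$.

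The second condition says that $\sum P_yF(u_v,u_w)\in T_{u_y}\mathcal N_y$. By \eqref{type} the sum runs over the pairs $\{v,w\}$ not containing $y$. Put $u_y=p_y$ and take the double difference in $u_v$ and $u_w$. This gives $P_yF(u_v-p_v,u_w-p_w)\in T_{p_y}\mathcal N_y\subset V_y$.
\end{proof}

\begin{theorem}\label{complete}
Let $\s$ be a planar algebra. For every reduction group $G$ the system $\m^G$ is irreducible. If $\mathcal N\subset\m$ is any reduction such that $J$, $I$ and $\mathcal N$ generate $\s$, then $\mathcal N$ is an open subset of $\m^G$ for exactly one reduction group $G$.
\end{theorem}

\begin{proof}
By \eqref{split} and Lemmas~\ref{span} and~\ref{fix}, $F$ is not zero on $\m^G$. Let $R$ be an ideal. The pairs $(u,u')\in\m^G\oplus\m^G$ with $u-u'\in R$ form a subsystem, and its two projections are full representations. If they are similar, then $u=0$ forces $u'=0$, so $R=0$. If they are not, Proposition~\ref{dens} shows that the subsystem is the direct sum of its two projections, so $R=\m^G$.

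Now let $V$ be the span of $\mathcal N$. Its inclusion is full. Proposition~\ref{dens} with $n=1$ gives $V=\m^G$, where $G$ consists of all similarities fixing $V$ pointwise. Then \eqref{perf} and Lemma~\ref{lin} give $T_p\mathcal N=V$ for every $p$. If also $V=\m^H$, then $H\subset G$, and $|H|=|G|$ by Lemma~\ref{fix}.
\end{proof}

\begin{remark}\label{affine}
The condition on the vacuum cannot be dropped. Take the symmetric decomposition $sp(4)=gl(2)\oplus\mathfrak p$ with $J,I\in\mathfrak p$. Let $Z$ be central in $gl(2)$ with $\ad_Z^2=1$ on $\mathfrak p$, and put $u_0=[J,Z]$. Expanding $\ad_Z^2[J,I]=0$ gives $F(u_0)=0$. For $u\in\m\cap gl(2)$ we have $F(u_0,u)=-\ad_Z([J,Au]-[I,u])=0$. So $u_0+\m\cap gl(2)$ satisfies \eqref{tan}. It misses $0$ because $0\neq u_0\in\mathfrak p$.
\end{remark}

\subsection{Equivalence of reduced systems}

Two systems are \emph{equivalent} if a smooth local change of fields $\tilde u=f(u)$ transforms one into the other.

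\begin{theorem}\label{rigid}
The systems $\m(\s)^G$ and $\m(\tilde\s)^{\tilde G}$ are equivalent if and only if there is a similarity $\theta:\s\to\tilde\s$ with $\theta G\theta^{-1}=\tilde G$. Every isomorphism between them is the restriction of such a similarity.
\end{theorem}

\begin{proof}
Call the systems $V$ and $\tilde V$. An equivalence satisfies $f'A=\tilde Af'$ and $f'F=\tilde F\circ f$. Let $\xi\in V_v$ and $\eta\in V_w$ with $v\ne w$. By the first identity $f''(\xi,\cdot)$ takes values in $\tilde V_v$, and so $f''(\xi,\eta)\equiv0$. Differentiating the second identity along $\xi$ and $\eta$ now gives
\[
f'F(\xi,\eta)-\tilde F(f'\xi,f'\eta)\in\tilde V_v+\tilde V_w .
\]
By \eqref{type} the left side vanishes. So $f'$, taken at any point, is an isomorphism.

Let $\psi$ be any isomorphism. The inclusion of $V$ and $\psi$ are two full representations. Their joint image is a graph and not a direct sum, so they are similar by Proposition~\ref{dens}. Thus $\psi=\theta|_V$, and $\theta G\theta^{-1}=\tilde G$ by the uniqueness in Theorem~\ref{complete}. The converse is clear.
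\end{proof}

If real linear changes of $x,t$ are also allowed, they replace $J,I$ by another basis of their real span.

\subsection{Reductions to subalgebras}

By Lemma~\ref{lin}, the next theorem applies to the span of every reduction of \eqref{sys}.

\begin{theorem}\label{structure}
Let $V$ be a system with an injective representation $\phi$ in a graded algebra $\g$.
\begin{enumerate}
\item[(i)] There are ideals $R_0\supset R_1\supset\dots\supset R_d=0$ of $V$ such that $F(R_k,R_k)\subset R_{k+1}$ and $V/R_0$ is a direct sum, possibly empty, of systems $\m(\s_j)^{G_j}$.
\item[(ii)] If $V$ is irreducible, then $V\simeq\m(\s)^G$ and $\phi=(\theta_1+\dots+\theta_n)|_V$, where the $\theta_k$ are similarities of $\s$ onto pairwise commuting graded subalgebras of $\g$. Conversely, every such sum is an injective representation.
\end{enumerate}
\end{theorem}

In (i), once $u$ is known modulo $R_k$, its component in $R_k/R_{k+1}$ obeys a linear inhomogeneous equation. If $V$ is the span of a reduction $\mathcal N$, then $\mathcal N\to V/R_0$ is a submersion, by Lemma~\ref{lin} and \eqref{perf}.

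\begin{proof}
(i) Let $\mathfrak r$ be the radical of the envelope $\q$. The terms $\mathfrak r^{(0)}=\mathfrak r,\mathfrak r^{(1)},\dots$ of its derived series and the simple ideals of $\q/\mathfrak r$ are stable under derivations, so they are graded. By Lemma~\ref{env}, each simple ideal either is planar or has all its weights on one line. In the second case $F$ vanishes on it.

Let $R_0$ be the common kernel of the full representations of $V$ in the planar ideals, and let $R_k=\phi^{-1}\mathfrak r^{(k-1)}$ for $k\ge1$. These are ideals, and $F(R_k,R_k)\subset R_{k+1}$. Similar representations have the same kernel. Keep one from each similarity class and apply Proposition~\ref{dens}.

(ii) Each $R_k$ is $0$ or $V$, and $R_0=V$ would give $F=0$. So $V\simeq\m(\s)^G$.

Take a diagonal representation $\delta:V\to\bigoplus_{\gamma\in C}\s^\gamma$ as in Proposition~\ref{dens}. Enlarge $C$ by finitely many rescalings so that $\pi_\mu\delta$ is injective on $V_v$ for every non-zero weight $\mu\in\ell_v$ of $\g$. The envelope $\mathfrak S$ of $\delta$ is identified with a sum of some of the $\s^\gamma$. Let $E$ and $\q\subset\mathfrak S\oplus\g$ now refer to the representation $(\delta,\phi)$. By the choice of $C$, each $E_\mu$ projects injectively to $\mathfrak S$.

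By \eqref{perf} we have $E_\ell\subset[E'_\ell,E'_\ell]$ for every line $\ell$. In particular $\q$ is perfect. The space $[E'_\ell,E'_\ell]$ is stable under $\ad E_\ell$, so it contains $\q^\ell$. Lemma~\ref{env} then gives $\q_\mu=E_\mu$ for $\mu\ne0$.

The kernel of $\q\to\mathfrak S$ is therefore an ideal of weight zero. It commutes with $E$ and is thus central. A perfect central extension of a semisimple algebra is trivial, by Levi's theorem. So $\q$ is the graph of a graded homomorphism $h:\mathfrak S\to\g$, and $\phi=h\delta$. The $\theta_k$ are the non-zero restrictions of $h$ to the simple summands. The converse follows from \eqref{rep}.
\end{proof}

\section{Description of the reductions}

Let $\omega=e^{2\pi i/m}$, let $\theta$ be an automorphism of $\s$ of order $m$, and let $\s^{(1)}$ be its $\omega$-eigenspace. A \emph{Cartan subspace} is a maximal commutative subspace of semisimple elements in $\s^{(1)}$. Vinberg \cite{Vi} proved that all Cartan subspaces are conjugate under the connected group with Lie algebra $\s^\theta$. Their dimension, the \emph{rank} of $\theta$, is the transcendence degree of the algebra of invariants of this group on $\s^{(1)}$.

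A $\Z_m$-reduction is thus given by an automorphism of order $m$ and rank at least two, together with a pair $J,I$ in one fixed Cartan subspace. The automorphisms of positive rank have been classified, with their ranks, in \cite{Vi,Le,RLYG}.

For $\D_m$, rescale $J,I$ so that a reflection $\sigma$ fixes them. The relation $\sigma\theta\sigma=\theta^{-1}$ says that $\sigma$ preserves the eigenspaces of $\theta$. So $\D_m$-reductions correspond to $\Z_m$-graded real forms of $\s$ with $J,I$ in a real Cartan subspace. Such subspaces are classified by Galois cohomology in \cite{dGL}.

\begin{proposition}\label{orders}
The linear elements of a reduction group can form a group of order $m$ exactly in the following cases:
\begin{center}
\begin{tabular}{|l|l|}\hline
${\bf A}_{n-1}$, $n\ge3$ & $2m\le n$; or $m\le n$ and $m\equiv2 \pmod 4$\\
${\bf B}_r,{\bf C}_r$, $r\ge2$; ${\bf D}_r$, $r\ge5$ & $\operatorname{lcm}(2,m)\le r$\\
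${\bf G}_2$ & $m=1,2$\\
${\bf D}_4,{\bf F}_4,{\bf E}_6,{\bf E}_7$ & $m=1,2,3,4,6$\\
${\bf E}_8$ & $m=1,2,3,4,5,6,8,10,12$\\ \hline
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
We use a standard argument from the theory of periodic gradings; compare \cite{Pa,RLYG}. Let $\vartheta$ be the diagram automorphism in the component of $\theta$. Its order divides $m$. Choose basic invariants $f_i$ of degrees $d_i$ with $f_i\circ\vartheta=\epsilon_if_i$. Then $f_i$ vanishes on $\s^{(1)}$ unless $\omega^{d_i}=\epsilon_i$. On the plane spanned by $J,I$ the only common zero of the $f_i$ is $0$. So this equation holds for at least two indices.

Conversely, suppose that it holds for two indices and that the order of $\vartheta$ divides $m$. Take a $\vartheta$-fixed principal $sl(2)$-triple $e,h,f$ and put $\theta=\vartheta\exp(\pi i\ad_h/m)$. This automorphism has order $m$. The $f_i$ are coordinates on Kostant's slice $e+\ker\ad_f$ \cite{Ko}. The map $\omega^{-1}\theta$ preserves the slice and multiplies $f_i$ by $\epsilon_i\omega^{-d_i}$. Its fixed points lie in $\s^{(1)}$. So two of the $f_i$ are algebraically independent on $\s^{(1)}$, and the rank is at least two.

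The table now follows from the degrees. For outer automorphisms one has $\epsilon_i=(-1)^{d_i}$ in types ${\bf A}$ and ${\bf E}_6$. In type ${\bf D}$ only the Pfaffian changes sign. Triality multiplies the two quartic invariants by $e^{\pm2\pi i/3}$ and fixes the others.
\end{proof}

\begin{proposition}\label{real}
If all velocities of $\m^G$ are real, then $G$ is trivial, $\Z_2$ or $\Z_2\times\Z_2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{fix} every non-zero weight has the form $a(1,v)$ with $v$ real. If two independent weights add up to a third, their three coefficients $a$ have real ratios. So the $\s_{a(1,v)}$ with $a$ in a fixed coset of $\R^*$ span an ideal of $\m$. By Theorem~\ref{complete} only one coset occurs. Hence every linear element of $G$ has type $\pm z$.
\end{proof}

\section{Real forms and the $\Z_2$-reductions}

There are two kinds of reduction groups of order two.

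\emph{Linear reductions.} Here $\theta$ is an involution with $\theta J=-J$ and $\theta I=-I$. Conjugacy classes of involutions correspond to non-compact real forms of $\s$, and the rank of $\theta$ is the real rank \cite{He}. So there is one family for each real form of real rank at least two. By Theorem~\ref{rigid}, systems from different families are inequivalent. Antilinear similarities identify no further families, because $\theta$ commutes with a compact conjugation.

\emph{Antilinear reductions.} After a rescaling, $J$ and $I$ lie in the real form $\s_\R$ fixed by $G$, and hence in one of its Cartan subalgebras $\mathfrak h_\R$. For regular $J$ this subalgebra is the centralizer of $J$. So there is one family for each isomorphism class of pairs $(\s_\R,\mathfrak h_\R)$. By Theorem~\ref{rigid}, systems with regular $J$ from different families are inequivalent.

\begin{table}[ht]
\centering
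\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}\hline
$\s$ & linear & antilinear\\ \hline
${\bf A}_{n-1}$, $n\ge3$ & $k$, plus 1 if $n\ge6$ is even & $(k+1)(k+4)/2$, plus 1 if $n$ is even\\
${\bf B}_r$, $r\ge2$ & $r-1$ & $\sum_{c=0}^k\binom{r-2c+2}{2}$\\
${\bf C}_r$, $r\ge2$ & $k$ & $\lfloor(r+2)^2/4\rfloor+(k+1)(k+2)/2$\\
${\bf D}_r$, $r\ge5$ & $r$ & $k+1+\sum_{c=0}^k\lfloor(r-2c+2)^2/4\rfloor$\\
${\bf D}_4,\ {\bf G}_2,\ {\bf F}_4$ & $3,\ 1,\ 1$ & $13,\ 5,\ 11$\\
${\bf E}_6,\ {\bf E}_7,\ {\bf E}_8$ & $4,\ 3,\ 2$ & $15,\ 20,\ 16$\\ \hline
\end{tabular}
\caption{Numbers of families of $\Z_2$-reductions. Here $k=\lfloor n/2\rfloor$ in the first row and $k=\lfloor r/2\rfloor$ in the others.}\label{tab}
\end{table}

Table~\ref{tab} is obtained by adding up known data. The linear column uses the real ranks in \cite{He}. The antilinear column uses the following numbers of classes of Cartan subalgebras \cite{Su}.
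\begin{itemize}
\item There are $k+1$ for $sl(n,\R)$ and for $so^*(2r)$, one for $su^*(n)$, $\min(p,q)+1$ for $su(p,q)$ and $sp(p,q)$, and $\lfloor(r+2)^2/4\rfloor$ for $sp(2r,\R)$.
\item For $so(p,q)$, a class is an orthogonal splitting into $a_+$ positive planes, $a_-$ negative planes, $b$ hyperbolic planes and $c$ blocks of signature $(2,2)$, with $a_++a_-+b+2c=r$. In type ${\bf B}$ there is also a line, which we take positive. In type ${\bf D}$, changing the sign of the form exchanges $a_+$ and $a_-$.
\item For ${\bf D}_4$, triality identifies $so^*(8)$ with $so(6,2)$, and also two of the six classes in $so(4,4)$.
\item For the real forms of ${\bf G}_2,{\bf F}_4,{\bf E}_6,{\bf E}_7,{\bf E}_8$ the numbers are $1+4$, $1+2+8$, $1+1+3+5+5$, $1+4+5+10$ and $1+5+10$.
\end{itemize}

\begin{remark}
For ${\bf A}_2,{\bf C}_2,{\bf G}_2,{\bf A}_3,{\bf B}_3,{\bf C}_3$ there are $5,7,5,10,13,9$ antilinear families, 49 in all. The paper \cite{GGK} treats reductions in the same Weyl class as equivalent. It varies the lift to $\s$ only when the conjugation acts on the roots as $-1$. Its examples therefore cover at most $5,6,4,8,9,8$ of these families, 40 in all. The next example shows the simplest case in which the Weyl class fails to determine the system.
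\end{remark}

\begin{example}
Realize $so(5)\simeq sp(4)$ as $\Lambda^2\C^5$ with $(a\wedge b)c=(b,c)a-(a,c)b$. Take real vectors $f_\pm,e$ and a conjugate pair $h,\bar h$. Let their only non-zero scalar products be $(f_+,f_-)=(h,\bar h)=1$ and $(e,e)=\varepsilon=\pm1$. Put
\[
J=a_1f_+\wedge f_-+ia_2h\wedge\bar h,\qquad I=b_1f_+\wedge f_-+ib_2h\wedge\bar h ,
\]
with real coefficients such that $a_1a_2\ne0$ and $\kappa=a_1b_2-a_2b_1\ne0$. Write $\partial_j=a_j\partial_t-b_j\partial_x$ and
\[
u=\bigl[J,\ q_1f_+\wedge e+p_1f_-\wedge e+(q_2\,h\wedge e+q_3f_+\wedge h+p_3f_-\wedge\bar h+\text{c.c.})\bigr],
\]
with $q_1,p_1$ real. Then \eqref{sys} becomes the five-wave system
\begin{gather*}
\partial_1q_1=2\kappa\im(q_3\bar q_2),\qquad\partial_1p_1=-2\kappa\im(p_3q_2),\qquad\partial_2q_2=\kappa(\bar p_3q_1-q_3p_1),\\
(\partial_1+i\partial_2)q_3=-i\varepsilon\kappa\,q_1q_2,\qquad(\partial_1+i\partial_2)p_3=i\varepsilon\kappa\,p_1\bar q_2 .
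\end{gather*}
For both signs the conjugation acts on the roots as the reflection in a short root, which is the class of Example~10 in \cite{GGK}. The real forms are $so(4,1)$ and $so(3,2)$. By Theorem~\ref{rigid} the two systems are inequivalent.
\end{example}

\section{Scattering data and arbitrary Lax pairs}

We now start from a system \eqref{gen} with arbitrary velocities, multiplicities and couplings. A \emph{Lax pair} for it consists of smooth $gl(d,\C)$-valued functions $U,W$ of $u$ and finitely many $x$-derivatives, defined near zero, such that
\begin{equation}\label{zc}
D_tU-D_xW=[U,W].
\end{equation}
Here $D_t$ is the total derivative by virtue of \eqref{gen}. A spectral parameter, if present, is frozen at any one value. The values $U_0,W_0$ at $u=0$ commute.

For small compactly supported $u$, take the solution of $\Psi_x+U\Psi=0$ that equals $e^{-xU_0}$ far to the left. Far to the right it equals $e^{-xU_0}S(u)$, where $S(u)$ is the scattering matrix. We say that the pair \emph{reflects} if, for some $u$, the Taylor series of $S(\epsilon u)$ at $\epsilon=0$ is not block diagonal with respect to the generalized eigenspaces of $U_0$. This asks only that some reflection coefficient be non-zero at some order in the amplitude.

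\begin{theorem}\label{lax}
An irreducible system of $N$-wave type has a Lax pair that reflects if and only if it is isomorphic to $\m(\s)^G$ for a planar algebra $\s$ and a reduction group $G$.
\end{theorem}

The proof uses the symbolic representation of differential polynomials \cite{MNW}. The idea of first bringing a Lax pair to a gauge normal form is also standard; see \cite{IM}.

\begin{proof}
For the pair \eqref{sys} in the adjoint representation, the linear term of $S(u)$ is
\[
-\sum_{\mu=(a,b)\neq0}\int e^{zax}\pi_\mu u\,dx .
\]
So this pair reflects when $z\ne0$.

Conversely, let $U,W$ be a Lax pair of an irreducible system $V$. Put $X=\ad U_0$ and $Y=\ad W_0$, and grade $\g=gl(d)$ by their joint generalized eigenspaces.

\emph{Step 1: normal form.} The symbol of a homogeneous differential polynomial of degree $n$ is the coefficient of $\epsilon_1\cdots\epsilon_ne^{px}$ obtained on substituting $u=\sum\epsilon_je^{k_jx}\xi_j$ with $\xi_j\in V_{v_j}$. Here $p=\sum k_j$. The symbol is a polynomial in the $k_j$. The operator $D_x$ multiplies it by $p$, and the linear part of $D_t$ multiplies it by $\Omega=\sum v_jk_j$.

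Consider a gauge transformation by $\exp\Xi$, with $\Xi$ homogeneous of degree $n\geq1$. It changes neither $S(u)$ nor the terms of lower degree. It adds $(p+X)\Xi$ to the symbol of $U$ in degree $n$. Divide that symbol by $p+X$ with remainder, using $p$ and the differences $k_i-k_j$ as variables. This division respects permutations of the arguments. So, up to any prescribed degree, we may assume that the symbols of $U$ depend only on the differences.

We need two facts about $\g$-valued polynomials.
\begin{enumerate}
\item[(a)] Let $(\Omega+Y)\rho=(p+X)\tau$, where $\rho$ depends only on the differences. If the $v_j$ are not all equal, then $\rho=\tau=0$. If they all equal $v$, then $\tau=v\rho$ and $\rho$ takes values in $\g_0\oplus\m_v$.
\item[(b)] Let $p,\Omega$ be part of a system of linear coordinates. If $(p+X)\tau-(\Omega+Y)\rho$ is independent of $p$ and $\Omega$, then it is zero.
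\end{enumerate}
For (a), write $\Omega=vp+\Delta$, where $v$ is the mean of the $v_j$ and $\Delta$ is a linear form in the differences. Then $(\Delta+Y-vX)\rho=(p+X)(\tau-v\rho)$. Comparing degrees in $p$ shows that both sides vanish and that $\tau=v\rho$. If $\Delta\ne0$, the terms of top degree give $\rho=0$. If $\Delta=0$, then $(Y-vX)\rho=0$. For (b), substitute the commuting operators $-X$ and $-Y$, acting from the left, for $p$ and $\Omega$.

\emph{Step 2: degrees one and two.} The linear term of $U$ is now $\psi u$ for a constant map $\psi$. By (a), the linear term of $W$ is $\psi Au$, and $\psi V_v\subset\g_0\oplus\m_v$. For $\xi\in V_v$ and $\eta\in V_w$ with $v\ne w$, equation \eqref{zc} in degree two reads
\[
\psi F(\xi,\eta)-(w-v)[\psi\xi,\psi\eta]=(p+X)W_2-(\Omega+Y)U_2 .
\]
By (b) the left side vanishes. Take its components of weight outside $\ell_v\cup\ell_w$ and use \eqref{type}. The result is \eqref{rep} for $\phi=(1-\pi_0)\psi$. So $\phi$ is a representation. If $\phi\ne0$, it is injective by irreducibility, and Theorem~\ref{structure}(ii) finishes the proof.

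\emph{Step 3: if $\phi=0$, the pair does not reflect.} We show by induction that the terms of $U$ and $W$ of each degree $n$ take values in $\g_0$. This holds for $n\le1$. Let $n\ge2$, assume it in lower degrees, and let $\rho,\tau$ be the $\m$-components of the symbols of $U,W$ in degree $n$. They satisfy the hypothesis of (a). So they vanish unless all arguments have the same velocity $v$, and then $\tau=v\rho$ takes values in $\m_v$.

Take the $\m_v$-component of \eqref{zc} in degree $n+1$. Evaluate it on $\xi_1,\dots,\xi_{n-1}\in V_v$, $\eta\in V_w$ and $\zeta\in V_y$, with $v,w,y$ distinct. Give $\eta,\zeta$ the wave numbers $l,l'$. Only $n-1$ arguments have velocity $v$, so the commutators of $\rho,\tau$ with the linear terms vanish. For the same reason the quadratic part of $D_t$ contributes only when it merges $\eta$ with $\zeta$. Hence
\[
\rho\bigl(\xi_1,\dots,\xi_{n-1},P_vF(\eta,\zeta)\bigr)=(p+X)\tau'-(\Omega+Y)\rho'
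\]
for some polynomials $\tau',\rho'$. The last argument on the left has wave number $k_n=l+l'$.

Since $w\ne y$, the differences of $k_1,\dots,k_n$ together with $p$ and $\Omega$ give coordinates. The left side depends only on the differences, so it vanishes by (b). Now \eqref{perf} gives $\rho=\tau=0$, which completes the induction.

Matrices in $\g_0$ preserve the generalized eigenspaces of $U_0$. So $S(\epsilon u)$ is block diagonal to every order.
\end{proof}

\section{Conclusions}

Irreducible reductions of the $N$-wave equations, and irreducible systems of $N$-wave type with a reflecting Lax pair, form the same class. Up to changes of the fields, its members correspond bijectively to the similarity classes of quadruples $(\s,J,I,G)$. We add three remarks.

\medskip
{\bf 1.} By Theorem~\ref{lax}, reflecting Lax pairs with a more complicated dependence on $\lambda$, or with tetrahedral, octahedral or icosahedral symmetry, give no further irreducible systems of $N$-wave type.

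{\bf 2.} By Proposition~\ref{real}, the groups $\Z_2$ and $\Z_2\times\Z_2$ used in \cite{GGK,GKV} are the only non-trivial ones needed when the velocities are real.

{\bf 3.} We have not treated constraints that involve derivatives, are nonlocal, or miss the vacuum as in Remark~\ref{affine}. Self-interactions such as second harmonic generation are excluded by \eqref{type}. For reducible reductions, Theorem~\ref{structure} identifies the nonlinear part but does not list the linear equations that can accompany it.

\end{document}
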